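# Bounding the Clique-Width of Bigenic Graph Classes: Three of the Five Open Cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all but five pairs $(H_1,H_2)$, up to a standard equivalence, it is known whether the class of $(H_1,H_2)$-free graphs has bounded clique-width. We settle three of the five. The classes of $(K_3,P_1+S_{1,1,3})$-free graphs, $(\mathsf{diamond},P_1+P_5)$-free graphs and $(\mathsf{diamond},P_1+P_2+P_3)$-free graphs all have bounded clique-width. Hence Colouring and Graph Isomorphism are polynomial-time solvable on these classes.

The three results come from one theorem. For diamond-free graphs of bounded clique number and any induced subgraph $F$ of $S_{1,1,3}$, forbidding $P_1+F$ bounds the clique-width if and only if forbidding $F$ does. The proof adapts a Ramsey argument used by Brettell, Horsfield, Munaro, Paesani and Paulusma to bound mim-width. The other two cases, $(K_3,S_{1,2,3})$ and $(\mathsf{gem},P_2+P_3)$, remain open.

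## 1 Introduction

A single structural property can explain why many NP-hard problems become easy on a graph class. Bounded clique-width is one of the best studied properties of this kind, and a long line of research aims to determine which hereditary classes have it. For one forbidden induced subgraph $H$ the answer is simple: the $H$-free graphs have bounded clique-width exactly when $H$ is an induced subgraph of $P_4$ (see [13]). This paper concerns the next case, that of *bigenic* classes, which are defined by two forbidden induced subgraphs.

### 1.1 Algorithmic Implications

On a class of bounded clique-width, a decomposition of bounded width can be found in polynomial time [21]. This gives polynomial-time algorithms for every problem definable in MSO$_1$ logic [5] and for Colouring [18]. Graph Isomorphism is also polynomial-time solvable on such a class [16].

### 1.2 Clique-Width of Bigenic Classes

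Call two pairs of graphs *equivalent* if one can be turned into the other by swapping the two graphs, complementing both, and exchanging $K_3$ with $\mathsf{paw}$. These operations do not affect boundedness of clique-width [13].

Dabrowski and Paulusma [13] classified all pairs except for thirteen non-equivalent ones. Dabrowski, Dross and Paulusma [7] solved five of these, including $(K_3,P_1+P_5)$, $(K_3,P_1+P_2+P_3)$ and $(\mathsf{diamond},P_1+2P_2)$. Three more were solved in [1, 2, 10]. The survey of Dabrowski, Johnson and Paulusma [9] lists the five that are left:

$$(K_3,P_1+S_{1,1,3}),\quad (K_3,S_{1,2,3}),\quad (\mathsf{diamond},P_1+P_5),\quad (\mathsf{diamond},P_1+P_2+P_3),\quad (\mathsf{gem},P_2+P_3).$$

To our knowledge, none of them has been settled since. The two diamond cases are also among the six open cases in the classification of Graph Isomorphism for bigenic classes by Bonamy et al. [2].

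### 1.3 Our Focus

Brettell et al. [4] began the corresponding classification for mim-width. They mention that five cases are open for clique-width but do not study them. Their main tool for proving boundedness is to take a large induced matching across a cut and apply Ramsey's Theorem to its two sides until a forbidden subgraph appears. This bounds the mim-value of *every* cut.

That conclusion is too strong for clique-width, as even a disjoint union of edges has cuts of large rank. We show that the argument nevertheless works for clique-width when it is applied repeatedly, and only to cuts that split a well-linked set.

### 1.4 Our Results and Methodology

We prove that the first, third and fourth pairs above give classes of bounded clique-width (Theorems 12 and 14). Each of these results strengthens at least one of the three results of [7] named above.

A graph of large clique-width has a large set $X$ that no cut of small rank splits evenly. Ramsey's Theorem joins part of $X$ to another set by a half graph, a matching or a co-matching. The new set is again hard to split, so the step can be repeated. We set this up in Section 3 and rule out the three patterns in Section 4. We derive the new bounded cases in Section 5 and update the classification in Section 6.

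Two further ideas are borrowed. Locating a vertex by the place where its adjacency to a homogeneous sequence changes is a model-theoretic technique, used for graphs by Dreier, Mählmann and Toruńczyk [15]. Lemma 7 is inspired by the decomposition in [7] of 3-partite graphs in which no triple meeting all three parts induces $K_3$ or $3P_1$. Unlike that decomposition, it allows triangles.

## 2 Preliminaries

All graphs are finite and simple. A graph is *$(H_1,\dots,H_k)$-free* if it has no induced subgraph isomorphic to any $H_i$. We write $H\subseteq_i G$ if $H$ is an induced subgraph of $G$, and $G+H$ for the disjoint union. The graphs $\mathsf{diamond}$, $\mathsf{paw}$ and $\mathsf{gem}$ are the complements of $2P_1+P_2$, $P_1+P_3$ and $P_1+P_4$. The tree $S_{h,i,j}$ consists of three paths of lengths $h,i,j$ with a common end.

We write $u\sim v$ if $u$ and $v$ are adjacent, and $N_Q(u)$ for $N(u)\cap Q$. Two sets are *complete* (*anticomplete*) to each other if all (none) of the edges between them are present. A vertex is *mixed* on a set if it has both a neighbour and a non-neighbour in it. A graph is *twin-free* if no two vertices have the same neighbourhood.

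Disjoint independent sets $\{x_1,\dots,x_n\}$ and $\{y_1,\dots,y_n\}$ form an *induced matching*, a *co-matching* or a *half graph* of length $n$ if $x_i\sim y_j$ holds exactly when $i=j$, $i\ne j$ or $i\le j$, respectively.

We use the following property of diamond-free graphs throughout.

**(D)** Two vertices with two non-adjacent common neighbours are non-adjacent. Equivalently, every neighbourhood induces a disjoint union of cliques.

Let $S=S_{1,1,3}$. Note that $P_5\subseteq_i S$ and $P_2+P_3\subseteq_i S$. We write $\langle c;a,b;p,q,r\rangle$ for an induced copy of $S$ with edges $ca,cb,cp,pq,qr$. If $s$ has no neighbour in this copy, then $\langle c;a,b;p,q,r\rangle+s$ is an induced $P_1+S$, which we call an *obstruction*.

## 3 Clique-Width: Definitions and Basic Results

The *clique-width* $\mathrm{cw}(G)$ is the least number of labels needed to build $G$ from labelled vertices by disjoint union, relabelling, and adding all edges between two labels.

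The *cut-rank* $\rho_G(Z)$ of $Z\subseteq V(G)$ is the rank over GF(2) of the adjacency matrix between $Z$ and $V(G)\setminus Z$. This function is symmetric and submodular, so $\rho(Z\cup Z')$ and $\rho(Z\setminus Z')$ are at most $\rho(Z)+\rho(Z')$. Its branch-width is the *rank-width* $\mathrm{rw}(G)$, and $\mathrm{rw}(G)\le \mathrm{cw}(G)<2^{\mathrm{rw}(G)+1}$ [21].

### 3.1 Known Results

**Lemma 1** ([6, 17, 20]). *Boundedness of clique-width is unaffected by a bounded number of vertex deletions, complementations of the edges inside a set, and complementations of the edges between two disjoint sets. A hereditary class has bounded clique-width if its connected twin-free members do.*

**Lemma 2.** *The following classes have bounded clique-width:*

1. *$P_4$-free graphs, and graphs of maximum degree at most 2* [6];
2. *$(K_3,S)$-free graphs* [11];
3. *$(\mathsf{gem},P_5)$-free graphs* [3], *and hence $(\mathsf{diamond},P_5)$-free graphs;*
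4. *$(\mathsf{diamond},P_2+P_3)$-free graphs* [8];
5. *$(P_1+S)$-free bipartite graphs* [12].

Call a set $X\subseteq V(G)$ *$\lambda$-linked* if
$$\min\{|X\cap Z|,|X\setminus Z|\}\le\lambda(\rho_G(Z)+1)\quad\text{for every } Z\subseteq V(G).$$
Subsets of $\lambda$-linked sets are $\lambda$-linked. The next lemma is a weak form of the theorem of Oum and Seymour on well-linked sets.

**Lemma 3** ([21]). *A graph of rank-width greater than $k$ has a 1-linked set of size $k$.*

**Lemma 4** ([14]). *For every $m$, a 0/1 matrix with sufficiently many distinct rows has an $m\times m$ submatrix that, after permuting rows and columns, has its ones exactly on the diagonal, exactly off the diagonal, or exactly on and above the diagonal.*

### 3.2 Homogeneous Sequences

Consider a sequence of $n$ tuples of vertices, all of the same size. Each coordinate gives a *strand* $s=(s_1,\dots,s_n)$. The sequence is *homogeneous* if, for all strands $s$ and $s'$, the truth of $s_i=s'_j$ and of $s_i\sim s'_j$ depends only on whether $i<j$, $i=j$ or $i>j$. By Ramsey's Theorem, every long enough sequence has a long homogeneous subsequence.

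We use homogeneous sequences only in $K_t$-free graphs, with $n$ large compared with $t$. A strand is then either constant or an independent set of size $n$.

Two strands are *partners* if they are neither complete nor anticomplete to each other. Partners are non-constant, and there are three possibilities:

- they are *matched*, that is, they form an induced matching;
- they are *co-matched*, that is, they form a co-matching;
- they contain a half graph of length $n-1$, possibly after reversing and shifting the indices.

**Lemma 5.** *Consider a homogeneous sequence of length $n$ with at most $k$ strands.*

1. *A partner of a $\lambda$-linked strand is $(\lambda+1)$-linked.*
2. *Let $\Sigma$ be a set of non-constant strands, one of which is $\lambda$-linked. If $n$ is large enough in terms of $k$, $\lambda$ and $m$, then some subsequence of length $m$ extends to a homogeneous sequence with a strand $w\notin\Sigma$ that is a partner of a member of $\Sigma$.*

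*Proof.* (1) Let $X$ be the $\lambda$-linked strand and $Y$ its partner. Their adjacency matrix has rank at least $n-1$. Given $Z$, we may assume by symmetry that $|X\setminus Z|\le\lambda(\rho(Z)+1)$. The submatrix with rows $X\cap Z$ and columns $Y\setminus Z$ shows that
$$\rho(Z)\ge |Y\setminus Z|-1-|X\setminus Z|.$$
Hence $|Y\setminus Z|\le(\lambda+1)(\rho(Z)+1)$.

(2) Let $Z=\{s_i: s\in\Sigma,\ i\le n/2\}$. This set splits a $\lambda$-linked strand in half, so $\rho(Z)$ is large. Hence, for some $s\in\Sigma$, the vertices $s_i$ with $i\le n/2$ have many distinct neighbourhoods outside $Z$. By homogeneity, no vertex $s'_j$ with $s'\in\Sigma$ and $j>n/2$ is mixed on them. So they have many distinct neighbourhoods outside all the strands of $\Sigma$.

Apply Lemma 4, and let $w_i$ be the column that meets row $s_i$ on the diagonal. Append $w_i$ to the $i$-th tuple and pass to a homogeneous subsequence. Every principal submatrix of order at least 2 contains both a zero and a one, so $s$ and $w$ are partners. ∎

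## 4 Excluding the Three Patterns

### 4.1 Half Graphs

We first describe how a vertex attaches to a half graph. There are three *types*, each with a *position* $p$. The table gives the neighbours of the vertex in $\{x_i,y_i\}$.

| type | $i<p$ | $i>p$ |
|---|---|---|
| A | none | $y_i$ |
| B | $x_i$ | none |
| C | $y_i$ | $x_i$ |

The symmetry $x_i\leftrightarrow y_{n+1-i}$ exchanges types A and B and preserves type C.

**Lemma 6.** *Let $x_1,\dots,x_n,y_1,\dots,y_n$ be a half graph in a $(\mathsf{diamond},P_1+S)$-free graph. Every vertex $u$ has a type and an integer position $p$ such that the table is correct for all $i$ with $10<i\le n-10$ and $|i-p|>10$.*

*Proof.* The vertex $x_i$ has type A and position $i$, and $y_i$ has type B and position $i$. So let $u$ lie outside the half graph.

Let $r$ be the second largest index with $u\sim y_r$, or $0$ if there is none. Let $q$ be the second smallest index with $u\sim x_q$, or $n+1$ if there is none. By (D), $u$ has no neighbour $x_i$ with $i\le r$ and no neighbour $y_i$ with $i\ge q$. We claim the following.

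(1) If $a\ge r+3$ and $u\not\sim x_a$, then $u\not\sim x_i$ for $a+3\le i\le n-1$.

Indeed, $u$ has at most one neighbour $y_j$ with $j>r$. So it has non-neighbours $y_e,y_b,y_{b'},y_j$ with $e\in\{r+1,r+2\}$, $a\le b<b'\le a+2$ and $j\in\{i,i+1\}$. If $u\sim x_i$, then $\langle x_a;y_b,y_{b'};y_j,x_i,u\rangle+y_e$ is an obstruction. This proves (1), and by symmetry:

(2) If $b\le q-3$ and $u\not\sim y_b$, then $u\not\sim y_j$ for $2\le j\le b-3$.

Suppose that $q\ge r+7$. Then one of $x_{r+3},x_{r+4}$ is a non-neighbour of $u$. By (1), $u\not\sim x_i$ for $r+7\le i\le n-1$, so $q\ge n$. The symmetric statement gives $r\le1$ and $u\not\sim y_j$ for $2\le j\le n-7$. So $u$ has type B and position $0$.

Now let $q\le r+6$. If $r\le4$, then $q\le10$. By (1), $u$ has type B, and its position is the least $p\ge r+3$ with $u\not\sim x_p$, or $n+1$ if there is none. Symmetrically, $u$ has type A if $q\ge n-3$.

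It remains to consider $5\le r<q\le n-4$. Here $u$ is adjacent to one of $y_2,y_3,y_4$, as otherwise $\langle x_3;y_3,y_4;y_r,u,x_q\rangle+y_2$ is an obstruction. By (2), $u\sim y_b$ for $7\le b\le q-3$. Symmetrically, $u\sim x_a$ for $r+3\le a\le n-6$. So $u$ has type C and position $r$. ∎

The vertices whose positions lie in a suitable interval will induce a 3-partite graph. The next lemma finds cuts of small rank in that graph. Call a subset of one part *thin* if any two of its vertices $u,u'$ satisfy $|N_Q(u)\setminus N_Q(u')|\le1$ for each other part $Q$.

**Lemma 7.** *Let $G$ be a diamond-free graph whose vertex set is partitioned into independent sets $A,B,C$, possibly empty, with the following properties.*

- **(R)** *No three vertices, one from each part, are pairwise non-adjacent.*
- **(S)** *If $u,u'$ lie in one part, $Q$ is another part, and both $N_Q(u)\setminus N_Q(u')$ and $N_Q(u')\setminus N_Q(u)$ are non-empty, then both have size 1.*

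*For $a\in A$, let*
$$L(a)=\{a'\in A: N_B(a)\subseteq N_B(a'),\ N_C(a')\subseteq N_C(a)\}\ \cup\ (B\setminus N(a))\ \cup\ N_C(a).$$
*Then there is a union $W$ of at most 12 thin sets with $\rho(W)\le12$ and $\rho(L(a)\setminus W)\le21$.*

*Proof.* Let $u,u'$ lie in one part. By (R), any two vertices of $N(u)\setminus N(u')$ from different parts are adjacent. Together with (D), this gives:

(∗) If $N(u)\setminus N(u')$ meets both other parts, then it consists of two adjacent vertices.

**Claim.** *An induced matching or co-matching of length at least 3 between two parts is contained in a set of cut-rank at most 4 that is a union of at most four thin sets.*

Let its vertices be $p_i\in P$ and $q_i\in Q$, and let $T$ be the third part. Let $T_P$ and $T_Q$ be the sets of vertices of $T$ that are mixed on $\{p_i\}$ and on $\{q_i\}$, respectively. We show that each of the four sets $\{p_i\}$, $\{q_i\}$, $T_P$, $T_Q$ is thin, and that no vertex outside their union is mixed on any of them. This proves the claim.

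First consider a matching. By (D), $p_i$ and $q_i$ have at most one common neighbour, which we call $r_i$ if it exists. By (S) and (∗), for $i\ne j$,
$$N(p_i)\setminus N(p_j)\subseteq\{q_i,r_i\}\quad\text{and}\quad N(q_i)\setminus N(q_j)\subseteq\{p_i,r_i\}.$$
This deals with $\{p_i\}$ and $\{q_i\}$.

It also shows that a vertex of $T_P$ adjacent to $p_i$ equals $r_i$. So the vertices of $T_P$ have disjoint non-empty neighbourhoods in $\{p_i\}$. If $|T_P|\le1$, there is nothing to prove for $T_P$. Otherwise each of these neighbourhoods has size 1, by (S). The edges $p_ir_i$ with $r_i\in T_P$ then form an induced matching, and the argument above gives $N(r_i)\setminus N(r_j)\subseteq\{p_i,q_i\}$. The set $T_Q$ is symmetric.

Now consider a co-matching. By (S), $N_Q(p_i)\setminus N_Q(p_j)=\{q_j\}$, and symmetrically. It suffices to show that $T_P=T_Q=\varnothing$. Let $v\in T_P$. By (∗), $v\sim q_j$ whenever $v\not\sim p_j$. If $v$ has two neighbours $p_i,p_{i'}$, choose $j$ with $v\not\sim p_j$. Then $v,q_j,p_i,p_{i'}$ form a diamond. If $v$ has only one neighbour $p_i$, then $v,p_i,q_j,q_k$ form a diamond for distinct $j,k\ne i$. This proves the claim.

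Write $A^-,B^-,C^-$ for the intersections of $L(a)$ with the three parts, and $A^+,B^+,C^+$ for the remaining vertices of the parts. By definition, $A^-$ is complete to $B^+$ and anticomplete to $C^+$. By (R), $B^-$ is complete to $C^+$. By (D) applied to $N(a)$, the edges between $C^-$ and $B^+$ form an induced matching.

Every $a'\in A^+$ has a non-neighbour in $N_B(a)$ or a neighbour in $C\setminus N(a)$. In either case, (S) and (∗) applied to $a$ and $a'$ show that $a'$ has at most one neighbour in $B^-$ and at most one non-neighbour in $C^-$. By (S), the edges between $B^-$ and $A^+$ therefore form a star or an induced matching. Likewise, the non-edges between $C^-$ and $A^+$ form a star or are the non-edges of a co-matching.

So the matrix of the cut $L(a)$ is the sum of a matrix of rank at most 3 and three corrections. Each correction has rank at most 2, or comes from an induced matching or co-matching of length at least 3. Let $W$ be the union of the sets that the claim gives for corrections of the second kind. Then $\rho(W)\le12$. In the matrix of the cut $L(a)\setminus W$, the columns outside $W$ have rank at most $3+3\cdot2$, and the columns in $W$ have rank at most 12. ∎

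**Lemma 8.** *For every $\lambda$ there is an $N$ such that no $(\mathsf{diamond},P_1+S)$-free graph contains a half graph of length $N$ whose side $\{x_1,\dots,x_N\}$ is $\lambda$-linked.*

*Proof.* Suppose that $G$ contains one, with $N$ large. Keep only the indices in $(10,N-10]$ that are multiples of 21, and renumber them $1,\dots,n$. By Lemma 6, we can give every vertex $u$ a type and a position $p(u)\in\{0,\dots,n+1\}$ such that the table is correct for every $i\ne p(u)$. We give $x_i$ type A and position $i$, and $y_i$ type B and position $i$.

**Claim 1.** *Let $40<p(u)\le n-40$ and $|p(u)-p(v)|\ge40$. Then $u\sim v$ if and only if their types, listed in order of position, are (A,B), (B,C) or (C,A).*

Put $p=p(u)$, and first let $u$ have type A. Replacing the pairs $(x_p,y_p)$ and $(x_{p+1},y_{p+1})$ by the single pair $(u,y_{p+1})$ gives another half graph. Apply Lemma 6 to $v$ and this half graph, and let $p'$ be the resulting position.

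The vertex $v$ has the same adjacencies to all pairs $(x_i,y_i)$ with $|i-p|<40$. In every row of the table the two entries differ, so comparing the new indices $p-21$ and $p+21$ shows that $|p'-p|>10$. Hence $v$ treats the pair $(u,y_{p+1})$ as it treats the next pair on the side away from $p'$. So $v\sim u$ if and only if $v\sim x_{p-1}$, which is the rule claimed. Type B is symmetric.

Let $u$ have type C. Suppose that $v$ has type C, or has type A and a smaller position, or has type B and a larger position. Then $u$ and $v$ are both adjacent to $y_{p-2},y_{p-1}$ or both adjacent to $x_{p+1},x_{p+2}$, so $u\not\sim v$ by (D). In the remaining cases, $v$ has no neighbour $x_i$ or $y_i$ with $|i-p|<40$. As $v$ must have a neighbour in $\langle u;x_{p+2},x_{p+3};y_{p-1},x_{p-1},y_{p+1}\rangle$, we get $v\sim u$. This proves Claim 1.

Choose intervals $I_1<I_2<I_3$ of at least $n/4$ indices each, at distance more than 40 from each other and from $1$ and $n$. If $I_1$ or $I_3$ contains the position of no vertex of type C, let $I$ be that interval. Otherwise let $I=I_2$, and fix vertices $z^-$ and $z^+$ of type C with positions in $I_1$ and $I_3$.

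Let $A,B,C$ be the sets of vertices of the three types with position in $I$. Each set has two non-adjacent common neighbours, so it is independent by (D). Let $G'=G[A\cup B\cup C]$.

**Claim 2.** *$G'$ satisfies (R) and (S).*

If $a\in A$, $b\in B$ and $c\in C$ are pairwise non-adjacent, then $\langle c;x_{n-1},x_n;y_1,x_1,b\rangle+a$ is an obstruction. So (R) holds.

If (S) fails, there are parts $P\ne Q$ and vertices $u,u'\in P$ with distinct $l,l'\in N_Q(u)\setminus N_Q(u')$ and with $r\in N_Q(u')\setminus N_Q(u)$. The following table gives a vertex $h$ complete to $P$ and anticomplete to $Q$, and a vertex $s$ anticomplete to $P\cup Q\cup\{h\}$.

| $(P,Q)$ | $(A,B)$ | $(B,A)$ | $(C,A)$ | $(C,B)$ | $(A,C)$ | $(B,C)$ |
|---|---|---|---|---|---|---|
| $h$ | $y_n$ | $x_1$ | $x_n$ | $y_1$ | $z^-$ | $z^+$ |
| $s$ | $y_1$ | $x_n$ | $x_1$ | $y_n$ | $x_1$ | $y_n$ |

The last two columns use Claim 1. They are needed only if $C\ne\varnothing$, in which case $z^-$ and $z^+$ exist. Now $\langle u;l,l';h,u',r\rangle+s$ is an obstruction. This proves Claim 2.

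Let $\alpha=\min I+80$ and $\beta=\max I-40$. Apply Lemma 7 in $G'$ to $x_\alpha$ and $x_\beta$, obtaining sets $W_\alpha$ and $W_\beta$. Put
$$Z_0=L(x_\beta)\setminus L(x_\alpha),\qquad Z=Z_0\setminus(W_\alpha\cup W_\beta).$$
Then $\rho_{G'}(Z)\le21+21+12=54$.

We check that all positions in $Z_0$ lie in $[\alpha-40,\beta]$. A vertex of $Z_0\cap(B\cup C)$ is adjacent to exactly one of $x_\alpha$ and $x_\beta$, so its position lies in $[\alpha,\beta]$. A vertex $a\in Z_0\cap A$ is adjacent to $y_\beta$, so $p(a)\le\beta$. It also has a non-neighbour in $N_B(x_\alpha)$ or a neighbour in $C\setminus N(x_\alpha)$. That vertex has position at least $\alpha$, so $p(a)>\alpha-40$ by Claim 1.

By Claim 1 again, no vertex outside $G'$ is mixed on $Z\cap A$, $Z\cap B$ or $Z\cap C$. Hence $\rho_G(Z)\le57$.

Finally, the table of types shows that $x_i\in Z_0$ for $\alpha<i<\beta$. For $i<j$ in $I$, the set $N_B(x_i)\setminus N_B(x_j)$ contains $y_i,\dots,y_{j-1}$. So a thin set contains at most two of the $x_i$, and $W_\alpha\cup W_\beta$ contains at most 48. Thus $Z$ contains at least $n/4-170$ of the $x_i$ and misses at least $n/2$ of them. For large $n$, this contradicts $\lambda$-linkedness. ∎

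### 4.2 Matchings

**Lemma 9.** *Let $F\subseteq_i S$, and suppose that the $(K_t,\mathsf{diamond},F)$-free graphs have bounded clique-width. For every $\lambda$ there is an $N$ such that no twin-free $(K_t,\mathsf{diamond},P_1+F)$-free graph of rank-width at least $N$ contains an induced matching of length $N$ with a $\lambda$-linked side.*

*Proof.* Suppose that $G$ is a counterexample with $N$ large, and let $x_iy_i$ be the edges of the matching. Note that $G$ has no obstruction.

Call a vertex *heavy* if it has a neighbour in at least $N/7$ of the edges $x_iy_i$. A copy of $F$ with no heavy vertex would be anticomplete to one of these edges, which gives an induced $P_1+F$. So deleting the heavy vertices leaves an $F$-free graph. By Lemma 1, there are many heavy vertices.

Each heavy vertex has at least $N/14$ neighbours on one side of the matching. By the Kővári–Sós–Turán Theorem [19], many heavy vertices are complete to a large subset of one side, say that of the $x_i$. We obtain a long homogeneous sequence with matched strands $x,y$ and a non-constant strand complete to $x$.

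Starting from $\Sigma=\{x,y\}$, apply Lemma 5(2) until $|\Sigma|=4t$. Every strand added is a partner of an earlier one. By Lemma 5(1), all members of $\Sigma$ are $(\lambda+4t)$-linked. We will add at most one more strand, and we take $N$ so large that the sequence remains long. By Lemma 8, no strand forms a half graph with a member of $\Sigma$.

Say that $w$ *sees* $s$ if $w_i\sim s_j$ for all $i\ne j$. If $s\in\Sigma$ and $w$ does not see $s$, then $w_i\not\sim s_j$ for all $i\ne j$. A *hub* of $s$ is a non-constant strand that sees $s$. A *spoke* of $s\in\Sigma$ is a member of $\Sigma$ that is matched to $s$ and has a hub. Thus $x$ is a spoke of $y$. Property (D) and homogeneity give two facts.

- **(M1)** If $u$ is a hub of $s$ and $w_i\sim s_i$, then $w_i\not\sim u_j$ for $j\ne i$.
- **(M2)** No non-constant strand sees two strands $s,s'$ with $s_i\sim s'_i$.

In Claims 1–4, $y$ stands for any member of $\Sigma$ and $x$ for any of its spokes.

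**Claim 1.** *Let $x$ be a spoke of $y$ with hub $u$, and let $w\ne x,y$ be a partner of $x$ or of $y$. Then one of the following holds:*

- (a) *$w_i$ is adjacent to $x_i$ and $y_i$;*
- (b) *$w$ is matched to $y$ and co-matched to $x$;*
- (c) *$w$ is matched to $y$ and anticomplete to $x$, and $u$ is a hub of $w$.*

Assume that (a) fails. By (M2), $w$ sees at most one of $x$ and $y$. We use (M1) without further mention.

Suppose that $w$ sees neither. Then $w_i$ is adjacent to exactly one of $x_i,y_i$. If it is $x_i$, then $\langle x_1;y_1,w_1;u_5,x_2,y_2\rangle+y_3$ is an obstruction. If it is $y_i$, then (c) holds unless $u_l\not\sim w_i$ for some $l\ne i$. In that case $\langle u_l;x_j,x_k;x_i,y_i,w_i\rangle+y_m$ is an obstruction, for any three further indices $j,k,m$.

Suppose that $w$ sees $x$. As $w$ is a partner of $x$ or $y$ and (a) fails, $w_i\not\sim x_i$. If $w_i\sim y_i$, then (b) holds. Otherwise $\langle x_1;y_1,w_2;w_3,x_2,y_2\rangle+y_4$ is an obstruction.

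Suppose that $w$ sees $y$. Then similarly $w_i\not\sim y_i$. If $w_i\not\sim x_i$, the last obstruction applies with $x$ and $y$ exchanged. If $w_i\sim x_i$, then $\langle u_5;x_1,x_2;x_3,y_3,w_4\rangle+y_4$ is an obstruction. This proves Claim 1.

**Claim 2.** *If $w,z,z'$ are distinct strands matched to $y$, then $w$ is not co-matched to both $z$ and $z'$.*

Otherwise $z$ and $z'$ are anticomplete by (D), and $\langle w_1;z_2,z'_2;z_3,w_2,z_1\rangle+y_4$ is an obstruction.

**Claim 3.** *Let $x,z$ be distinct anticomplete spokes of $y$ with a common hub $u$, and let $w\ne y$ satisfy $w_i\sim x_i$. Then $w$ sees $x$, and also sees $y$ or $z$.*

Suppose that $w$ sees $y$ but not $x$. Then $w$ is non-constant, so it does not see $z$ by (M2). Now $\langle y_1;x_1,z_1;w_4,y_2,z_2\rangle+z_3$ is an obstruction.

So assume that $w$ does not see $y$. If it sees $x$ but not $z$, then $w_4\not\sim u_5$ by (D), and $\langle x_1;w_4,y_1;u_5,z_2,y_2\rangle+y_3$ is an obstruction. The same argument applies if it sees $z$ but not $x$. If it sees neither, then $w_i\sim y_i$ by Claim 1, so $w_i\not\sim z_i$ by (D). Then $\langle u_5;x_2,x_3;z_1,y_1,w_1\rangle+y_4$ is an obstruction. This proves Claim 3.

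**Claim 4.** *No three distinct spokes $x,z,z'$ of $y$ are pairwise anticomplete.*

Suppose that they are. By Claim 1 they have a common hub. As $G$ is twin-free, some vertex $w_i$ is adjacent to exactly one of $x_i$ and $z_i$. Add these vertices as a strand, which may be constant, and pass to a homogeneous subsequence. By symmetry we may assume that $w_i\sim x_i$ and $w_i\not\sim z_i$. By Claim 3, $w$ sees $x$.

If $w$ sees $y$, then by (D) it sees neither $z$ nor $z'$. So $\langle y_1;z_1,z'_1;w_4,y_2,z_2\rangle+z_3$ is an obstruction.

Otherwise $w$ sees both $z$ and $z'$, by Claim 3. So $w$ is co-matched to $z$, and Claim 1 shows that it is matched to $y$. Then $w_i\not\sim z'_i$ by (D), so $w$ is also co-matched to $z'$. This contradicts Claim 2 and proves Claim 4.

We return to the original strand $y$.

**Claim 5.** *Every $w\in\Sigma\setminus\{y\}$ is a spoke of $y$, or there is a spoke $x'$ of $y$ such that $w_ix'_iy_i$ is a triangle.*

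We use induction on the order in which the strands were added. Let $w$ be a partner of an earlier strand $s$. If $w$ is a partner of $y$ or of an earlier spoke $x'$ of $y$, then Claim 1 gives the result. In outcome (b), note that $x'$ is a hub of $w$.

Otherwise $s\ne y$ is not a spoke of $y$. By induction, $s_ix'_iy_i$ is a triangle for some spoke $x'$ of $y$. If $s$ saw $x'$, then by (M2) it would be matched to $y$, and so it would be a spoke of $y$ with hub $x'$. Hence $s$ is matched to $x'$, and $x'$ is a spoke of $s$. We may assume that $w\ne x'$. Apply Claim 1 to $x'$, $s$ and $w$.

- In outcome (a), $w_i\sim y_i$ by (D), as required.
- In outcome (b), $w$ is a partner of $x'$, so Claim 1 applied to $x'$, $y$ and $w$ gives the result.
- In outcome (c), $x'$ and $w$ are anticomplete spokes of $s$ with a common hub. As $y_i\sim x'_i$, Claim 3 implies that $y$ sees $x'$, which is false.

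This proves Claim 5.

By Claim 5 and (D), the vertices $w_1$ with $w\in\Sigma\setminus\{y\}$ induce a disjoint union of cliques in $N(y_1)$, and each clique contains a vertex of a spoke of $y$. By Claim 1, spokes from different cliques are co-matched or anticomplete. By Claim 2, any five such spokes include three that are pairwise anticomplete. So there are at most four cliques, by Claim 4. Each has at most $t-2$ vertices, and hence $|\Sigma|\le4(t-2)+1<4t$. This is a contradiction. ∎

### 4.3 Co-Matchings

**Lemma 10.** *Let $G$ be a $(\mathsf{diamond},P_1+S)$-free graph with disjoint independent sets $X,Y,Z$ of size $n\ge14$ such that $X$ forms a co-matching with each of $Y$ and $Z$. Then $G$ is bipartite.*

*Proof.* Index the sets so that the non-edges of the co-matchings are $x_iy_i$ and $x_iz_i$. By (D), $Y$ is anticomplete to $Z$. For distinct $i,j,k$, every vertex of $G$ has a neighbour in
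$$S_{ijk}=\langle x_i;y_j,z_j;y_k,x_j,y_i\rangle.$$

Let $v$ have at least three neighbours in $X$. By (D), it has none in $Y\cup Z$. The copies $S_{ijk}$ then show that $v$ has at most one non-neighbour in $X$. By (D), these vertices $v$ form an independent set.

Let $v$ have at most two neighbours in $X$, and consider the indices $i$ for which $v$ is adjacent to neither $x_i$ nor $y_i$. At most two of them satisfy $v\not\sim z_i$, because of the copies $S_{ijk}$. At most two of them satisfy $v\sim z_i$, because three such indices $i,j,k$ give the obstruction $\langle x_i;y_j,y_k;z_j,v,z_i\rangle+y_i$. So $v$ has at most six non-neighbours in $Y$. By (D), these vertices $v$ also form an independent set. ∎

## 5 New Bounded Cases

We first combine the three patterns.

**Theorem 11.** *Let $t\ge1$ and $F\subseteq_i S_{1,1,3}$. The class of $(K_t,\mathsf{diamond},P_1+F)$-free graphs has bounded clique-width if and only if the class of $(K_t,\mathsf{diamond},F)$-free graphs does.*

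*Proof.* The second class is contained in the first. Suppose that the second has bounded clique-width and the first does not. By Lemma 1, the first class contains a twin-free graph $G$ whose rank-width is as large as we wish.

By Lemma 3 and Ramsey's Theorem, $G$ has a large independent 1-linked set, which we view as a strand $x$. Apply Lemma 5(2) twice. We obtain a long homogeneous sequence with distinct strands $x,y,z$, where $y$ is a partner of $x$, and $z$ is a partner of $x$ or $y$. All three are 3-linked by Lemma 5(1).

By Lemmas 8 and 9, any two of these strands that are partners are co-matched. So one strand is co-matched to the other two, and $G$ is bipartite by Lemma 10. This contradicts Lemma 2(5). ∎

Triangle-free graphs are diamond-free. So Theorem 11 with $t=3$, together with Lemma 2(2), settles the first case.

**Theorem 12.** *The class of $(K_3,P_1+S_{1,1,3})$-free graphs has bounded clique-width.*

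For the other two cases we must also deal with large cliques.

**Lemma 13.** *Let $F\in\{P_5,P_2+P_3\}$. The $(\mathsf{diamond},P_1+F)$-free graphs that contain $K_6$ have bounded clique-width.*

*Proof.* Let $K$ be a maximal clique of size at least 6 in such a graph $G$, and let $R=V(G)\setminus K$. By (D), every vertex outside a maximal clique has at most one neighbour in it. So any five vertices of $R$ have a common non-neighbour in $K$. Hence $G[R]$ is $F$-free, and it has bounded clique-width by Lemma 2.

Choose one neighbour in $R$ for each vertex of $K$ that has one. If only boundedly many vertices of $K$ have a neighbour in $R$, we delete them and apply Lemma 1. So, by Ramsey's Theorem, we may assume that ten of the chosen vertices form a clique or an independent set $J$. Write $k(j)$ for the neighbour in $K$ of $j\in J$. These ten neighbours are distinct.

**Case 1.** *$J$ is a clique.*

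Extend $J$ to a maximal clique $K'$, which is disjoint from $K$. Let $R'=R\setminus K'$.

We claim that if $v\in R'$ has a neighbour $k\in K$, then $v$ is adjacent to every $w\in R'\setminus N(k)$. Suppose that $v\not\sim w$. Choose $j_1,j_2,j_3\in J$ such that neither $v$ nor $w$ is adjacent to any $j_i$ or $k(j_i)$. Then $w$ has no neighbour in the induced path $v\,k\,k(j_1)\,j_1\,j_2$. It also has none in the $P_2+P_3$ formed by $j_2j_3$ and $v\,k\,k(j_1)$. This contradiction proves the claim.

Group the vertices of $R'$ by their neighbourhood in $K$. By the claim, distinct groups are complete to each other. So if at least three vertices of $K$ have neighbours in $R'$, then $R'$ is a clique by (D). The same holds with $K'$ in place of $K$.

Suppose that $R'$ is a clique. A vertex outside $R'$ with two neighbours in $R'$ is complete to it, and $K$ and $K'$ each contain at most one such vertex. Delete these vertices and complement each of the three cliques. The resulting graph has maximum degree at most 2.

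Otherwise, deleting at most four vertices of $K\cup K'$ separates $R'$ from two cliques joined by a matching. In both situations Lemmas 1 and 2 apply.

**Case 2.** *$J$ is independent.*

Let $B$ be the set of vertices of $R$ with at least two neighbours in $J$, and let $A=R\setminus B$.

Let $h\in B$ have neighbours $j_1,j_2\in J$, labelled so that $h\not\sim k(j_1)$. We observe that every $a\in R$ is adjacent to one of $h,j_1,j_2,k(j_1)$. Otherwise choose distinct $k',k''\in K$ with no neighbour in $\{a,h,j_1,j_2\}$. Then $a$ has no neighbour in the induced path $k'\,k(j_1)\,j_1\,h\,j_2$, nor in the $P_2+P_3$ formed by $k'k''$ and $j_1\,h\,j_2$.

Taking $a\in J$ shows that $B$ is complete to $J$, so $B$ is independent by (D). For any $a\in A$ we can now choose $j_1,j_2$ so that $a$ is adjacent to none of $j_1,j_2,k(j_1)$. Hence $B$ is complete to $A$.

Next, adjacent vertices $r,r'\in A$ have the same neighbourhood in $K$. Suppose instead that $k\in K$ is adjacent to $r$ but not to $r'$. Choose $j_1,j_2,j_3\in J$ such that neither $r$ nor $r'$ is adjacent to any $j_i$ or $k(j_i)$. Then $j_2$ has no neighbour in the induced path $r'\,r\,k\,k(j_1)\,j_1$, nor in the $P_2+P_3$ formed by $rr'$ and $j_1\,k(j_1)\,k(j_3)$. This is a contradiction.

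Complement the edges inside $K$ and the edges between $A$ and $B$. Each component of the resulting graph is an induced subgraph of $G[R]$, or consists of a vertex of $K$ complete to a disjoint union of cliques. The latter graphs are $P_4$-free, so Lemmas 1 and 2 complete the proof. ∎

**Theorem 14.** *The classes of $(\mathsf{diamond},P_1+P_5)$-free graphs and of $(\mathsf{diamond},P_1+P_2+P_3)$-free graphs have bounded clique-width.*

*Proof.* For the graphs containing $K_6$, apply Lemma 13. For the others, apply Theorem 11 with $t=6$ and $F\in\{P_5,P_2+P_3\}$, using Lemma 2(3) and (4). ∎

## 6 State of the Art

We now merge Theorems 12 and 14 with the classification in [9].

**Theorem 15.** *Let $(H_1,H_2)$ be a pair that is not equivalent to $(K_3,S_{1,2,3})$ or $(\mathsf{gem},P_2+P_3)$. The class of $(H_1,H_2)$-free graphs has bounded clique-width if and only if the pair is equivalent to one that satisfies one of the following:*

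1. $H_1\subseteq_i P_4$;
2. $H_1=K_s$ *and* $H_2=tP_1$ *for some* $s,t\ge1$;
3. $H_1\subseteq_i\mathsf{paw}$ *and* $H_2\subseteq_i K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+S_{1,1,3}$, $P_2+P_4$, $P_6$ *or* $S_{1,2,2}$;
4. $H_1\subseteq_i\mathsf{diamond}$ *and* $H_2\subseteq_i P_1+P_5$ *or* $P_1+P_2+P_3$;
5. $H_1\subseteq_i\mathsf{gem}$ *and* $H_2\subseteq_i P_1+P_4$ *or* $P_5$;
6. $H_1\subseteq_i K_3+P_1$ *and* $H_2\subseteq_i K_{1,3}$;
7. $H_1\subseteq_i\overline{2P_1+P_3}$ *and* $H_2\subseteq_i2P_1+P_3$.

*Proof.* Theorem 12 gives the entry $P_1+S_{1,1,3}$ in Case 3, and Theorem 14 gives Case 4. These entries contain the earlier bounded cases that no longer appear in the list. All other pairs are classified in [9]. ∎

The results quoted in Section 1.1 give the following consequence.

**Corollary 16.** *Let $(H_1,H_2)$ be equivalent to $(K_3,P_1+S_{1,1,3})$, $(\mathsf{diamond},P_1+P_5)$ or $(\mathsf{diamond},P_1+P_2+P_3)$. Then Colouring, Graph Isomorphism and every problem definable in MSO$_1$ logic are polynomial-time solvable on $(H_1,H_2)$-free graphs.*

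In particular, two of the six cases of Graph Isomorphism left open in [2] are polynomial-time solvable. Since bounded clique-width implies bounded mim-width, these pairs also extend the list of bounded cases in [4].

**Open Problem 1.** *Do the $(K_3,S_{1,2,3})$-free graphs have bounded clique-width? Do the $(\mathsf{gem},P_2+P_3)$-free graphs?*

## 7 Conclusion

We settled three of the five open cases for the clique-width of bigenic classes by applying Ramsey's Theorem across cuts that split a linked set. The bounds we obtain are very large, and it would be interesting to find small ones.

The restriction on the clique number in Theorem 11 cannot be removed. For $F=4P_1$, the $(\mathsf{diamond},F)$-free graphs have bounded clique-width [8], whereas the $(\mathsf{diamond},P_1+F)$-free graphs have unbounded mim-width [4].

Lemma 5 applies in any graph of bounded clique number, and it extends to general graphs if strands may be cliques. So the same approach is available for Open Problem 1. The obstacle is Lemma 6, which fails for both remaining classes, as a vertex can attach to a half graph in more ways there.
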